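\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\Tab}{\mathcal L}
\newcommand{\Lr}{\mathcal L_{\curlywedge}}
\newcommand{\Ls}{\mathcal L_{\diamond}}

\title{Unrooted Common Subtree Embeddings\\ without Cavity Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common subtree embedding maps a part of one tree to a homeomorphic part of another. Its weight rewards similar labels and penalizes skipped vertices. Droschinsky, Kriege and Mutzel showed that an embedding of largest weight between unrooted trees $T$ and $T'$ can be found in time $\Oh(|T|\,|T'|\Delta)$ and space $\Oh(|T|\,|T'|)$, where $\Delta$ is the smaller of the two maximum degrees. Their proof, like those of related bounds, solves families of similar matching instances by deriving one optimal matching from another. We give a simpler proof in which no matching is ever updated. We root an optimal embedding at a mapped pair of vertices whose smaller degree is maximum. A short count shows that the instances which can then occur are few enough to be solved from scratch. The same argument covers rooted trees. For integral weights of at most $C$ it gives time $\Oh(|T|\,|T'|\sqrt\Delta\log(C\min\{|T|,|T'|\}))$ in both the rooted and the unrooted case.
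\end{abstract}

\section{Introduction}
Molecules, RNA structures and phylogenies are often compared by modeling them as labeled trees and searching for a large common part. The standard method goes back to Edmonds and Matula~\cite{Matula}. It compares two rooted trees by first comparing the subtrees below the roots and then combining the results with a bipartite matching. Gupta and Nishimura~\cite{GN} applied it to topological embeddings, where an edge of the common tree may stand for a path in an input tree. Kao et al.~\cite{Kao01} gave a faster algorithm, which also handles labels.

Unrooted trees cause an additional difficulty. Any neighbor of a vertex may turn out to be its parent. A pair of vertices therefore gives rise to many matching instances, which differ by deleted vertices. These are known as \emph{cavity matchings}, and the established remedy is to solve them together. Chung~\cite{Chung} did so for subtree homeomorphism, Kao et al.~\cite{Kao00} for agreement subtrees, and Droschinsky, Kriege and Mutzel~\cite{DKM16} for maximum common subtrees. Milo et al.~\cite{Milo} developed algorithms for deleting one vertex and for deleting one vertex on each side. With these they align unrooted trees homeomorphically in time $\Oh(|T|\,|T'|+\Delta\ell\ell')$. Here $\ell$ and $\ell'$ are the numbers of leaves and $\Delta$ is the smaller of the two maximum degrees.

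Droschinsky, Kriege and Mutzel~\cite{DKM18} introduced the \emph{largest weight common subtree embedding} (LaWeCSE), with weights on pairs of vertex and edge labels and a penalty for skipped vertices; see also~\cite{Thesis}. Their main theorem states that the unrooted problem can be solved in time $\Oh(|T|\,|T'|\Delta)$ and space $\Oh(|T|\,|T'|)$. Its proof again rests on cavity matchings.

\paragraph{Our contribution.}
We prove this theorem (Theorem~\ref{thm:unrooted}) without an algorithm for cavity matchings. Two elementary observations take its place. First, an embedding may be rooted at any mapped pair $(u,v)$, and we choose a pair maximizing the smaller of the two degrees. An instance at two vertices of degree at least $k$ is then needed only if both deleted neighbors lead toward further vertices of degree at least $k$ (Lemma~\ref{lem:root}). Second, a vertex of degree at least $k$ has on average at most two such neighbors (Lemma~\ref{lem:count}). The rooted and the unrooted problem thus become two runs of one dynamic program, which differ only in the instances they leave out.

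The recursion we use is that of~\cite{DKM18}, on a table of all pairs of rooted subtrees as in~\cite{Milo}. We also use an edge deletion rule from~\cite{Kao01}. Both are proved below. The only results we import are running times for a single bipartite matching. Since any matching algorithm can be used, the bound of~\cite{DKM18} for rooted trees with integral weights extends to unrooted trees. An improvement for this case was posed there as an open problem.

\section{Preliminaries}
For a tree $T$ we write $|T|$ for its number of vertices, $N(u)$ for the set of neighbors of a vertex $u$, $\delta(u):=|N(u)|$ for its degree, and $\Delta(T)$ for the maximum degree. The input trees are $T$ and $T'$, and degrees always refer to them. Let $\Delta:=\min\{\Delta(T),\Delta(T')\}$ and $n:=\min\{|T|,|T'|\}$. We assume $n\ge2$, since otherwise only one pair of vertices can be mapped. Thus $1\le\Delta<n$.

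By $T^x$ we denote $T$ rooted at $x$, and by $r(X)$ the root of a rooted tree $X$. For $a\in V(X)$, the subtree $X_a$ consists of $a$ and its descendants. The \emph{branches} of $T$ are the rooted trees $T^x_u:=(T^x)_u$ with $u\in V(T)$ and $x\in N(u)\cup\{u\}$. There are $3|T|-2$ of them, and every subtree $X_a$ of a branch $X$ is again a branch. If $x\neq u$, we call $X=T^x_u$ \emph{proper} and write $e(X):=xu$. We define
\[
B(u):=\{T^u_b\mid b\in N(u)\},\qquad C(T^x_u):=\{T^u_b\mid b\in N(u)\setminus\{x\}\}.
\]
The branches in $C(X)$ are the \emph{children} of $X$. Note that $C(X)$ is $B(r(X))$ with at most one element removed. For branches $X$ of $T$ and $Y$ of $T'$ let
\[
s(X,Y):=\min\{\delta(r(X)),\delta(r(Y))\}\le\Delta .
\]

A \emph{maximum weight matching} (MWM) may have any cardinality, including zero. We set $\max\emptyset:=-\infty$. Looking up, adding, subtracting and comparing weights takes constant time.

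\section{Droschinsky, Kriege and Mutzel's algorithm}
We state the problem following~\cite{GN,DKM18} and then outline the earlier solution for comparison.

\begin{definition}[Common Subtree Embedding; CSE]\label{def:cse}
A \emph{topological embedding} of a rooted tree $S$ in a rooted tree $X$ is an injective map $\psi:V(S)\to V(X)$ with two properties.
\begin{enumerate}
\item[i)] Every child of a vertex $a$ is mapped to a descendant of $\psi(a)$.
\item[ii)] The paths from $\psi(a)$ to the images of two different children of $a$ share only $\psi(a)$.
\end{enumerate}
If $\psi$ and $\psi'$ embed $S$ in $X$ and $Y$, then $\varphi=\psi'\circ\psi^{-1}$ is a \emph{CSE} between $X$ and $Y$. Its \emph{top pair} is $(\psi(r(S)),\psi'(r(S)))$. It is \emph{root-to-root} if its top pair is $(r(X),r(Y))$.
\end{definition}

\begin{definition}[Weight; LaWeCSE]\label{def:weight}
Let $\omega$ assign, through their labels, a value in $\mathbb R\cup\{-\infty\}$ to the pairs in $V(T)\times V(T')$ and in $E(T)\times E(T')$. Let $p\in[0,\infty]$ be the \emph{distance penalty}. Each edge of $S$ corresponds to a path in $T$ and a path in $T'$. It contributes $\omega(e,e')$ if these paths are single edges $e$ and $e'$, and $-pk$ if they have $k\ge1$ inner vertices in total. The \emph{weight} $\W(\varphi)$ is the sum of these contributions and of $\omega(a,\varphi(a))$ over all mapped vertices $a$.

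A \emph{LaWeCSE} between two rooted trees is a CSE of largest weight. A \emph{LaWeCSE$_\mathrm u$} between unrooted trees $T$ and $T'$ has largest weight among the CSEs between $T^x$ and $T'^y$ for all $x\in V(T)$ and $y\in V(T')$.
\end{definition}

We say that the weights are \emph{integral and at most $C$}, where $C\ge1$, if $p$ is an integer or $\infty$ and every finite value of $\omega$ is an integer not exceeding $C$.

\paragraph{The earlier proof.}
After treating rooted trees, \cite{DKM18} fixes a root of $T$ and lets the root of $T'$ vary. This calls for three further arguments.
\begin{itemize}
\item The highest vertex of $T$ on the paths of an embedding may be a skipped one. Such embeddings need a second formula, which is evaluated by matchings of cardinality two.
\item The cavity matchings of a graph with sides of sizes $s\le t$ are derived from one MWM. This is done by the primal-dual algorithm of~\cite{DKM16} if $s\ge\log t$. Otherwise it is done by shortest alternating paths, with one case for each side.
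\item Solving a family of instances at once makes the table entries depend on each other cyclically. A case analysis on the order of requests breaks the cycles.
\end{itemize}
None of the three occurs below.

\section{Common Subtree Embeddings on Selected Pairs of Branches}
Let $R$ be a set of pairs $(X,Y)$, where $X$ is a branch of $T$ and $Y$ is a branch of $T'$. We describe a dynamic program that computes matchings only for the pairs in $R$.

\paragraph{The dynamic programming approach.}
A CSE $\varphi$ between branches $X$ and $Y$ is an \emph{$R$-embedding} if $(X_a,Y_{\varphi(a)})\in R$ for every mapped vertex $a$. Its \emph{offset} $d(\varphi)$ is the sum of the depths, in $X$ and $Y$, of the two vertices of its top pair. For every pair of branches we define, with $\varphi$ ranging over the $R$-embeddings between $X$ and $Y$,
\begin{align*}
\Lr(X,Y)&:=\max\{\W(\varphi)\mid d(\varphi)=0\},\\
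\Ls(X,Y)&:=\max\{\W(\varphi)-p\,d(\varphi)\mid d(\varphi)\ge1\}.
\end{align*}
We use two abbreviations, the second one for proper branches only:
\begin{align*}
\Tab(X,Y)&:=\max\{\Ls(X,Y),\ \Lr(X,Y)\},\\
w(X,Y)&:=\max\{\Ls(X,Y),\ \Lr(X,Y)+\omega(e(X),e(Y))\}.
\end{align*}

\begin{lemma}\label{lem:rec}
For all branches $X$ of $T$ and $Y$ of $T'$,
\begin{equation}\label{eq:skip}
\Ls(X,Y)=\max\Bigl\{\max_{X'\in C(X)}\Tab(X',Y),\ \max_{Y'\in C(Y)}\Tab(X,Y')\Bigr\}-p .
\end{equation}
If $(X,Y)\notin R$, then $\Lr(X,Y)=-\infty$. Otherwise
\begin{equation}\label{eq:match}
\Lr(X,Y)=\omega(r(X),r(Y))+\sum_{(X',Y')\in M}w(X',Y'),
\end{equation}
where $M$ is an MWM of the complete bipartite graph on $C(X)\sqcup C(Y)$ with edge weights $w$.
\end{lemma}

\begin{proof}
An $R$-embedding between $X$ and $Y$ has positive offset exactly if it lies in a child of $X$ or in a child of $Y$. Passing to that child lowers the offset by one, and changes neither the weight nor the subtrees at the mapped vertices. This gives~\eqref{eq:skip}.

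An $R$-embedding of offset zero maps $r(X)$ to $r(Y)$, so it requires $(X,Y)\in R$. Delete the root of its tree $S$. By Definition~\ref{def:cse}, the remaining subtrees are embedded in pairwise different children of $X$ and in pairwise different children of $Y$. We obtain a matching between $C(X)$ and $C(Y)$ and an $R$-embedding $\varphi'$ for each matched pair $(X',Y')$. Conversely, if $(X,Y)\in R$, any such matching and embeddings combine with $r(X)\mapsto r(Y)$ to an $R$-embedding of offset zero.

The paths from $r(X)$ and $r(Y)$ to the top pair of $\varphi'$ have $d(\varphi')$ inner vertices in total. So $\varphi'$ and these paths contribute $\W(\varphi')+\omega(e(X'),e(Y'))$ if $d(\varphi')=0$, and $\W(\varphi')-p\,d(\varphi')$ otherwise. The best choice of $\varphi'$ contributes $w(X',Y')$, which gives~\eqref{eq:match}.
\end{proof}

\paragraph{Time and space complexity.}
We measure $R$ by $\sigma(R):=\sum_{(X,Y)\in R}s(X,Y)^2$.

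\begin{proposition}\label{prop:dp}
Suppose that $\sigma(R)=\Oh(|T|\,|T'|)$ and that membership in $R$ can be tested in constant time. Then the largest entry of $\Lr$ and, if it is finite, an embedding attaining it can be computed
\begin{enumerate}
\item[(a)] in time $\Oh(|T|\,|T'|\Delta)$ and space $\Oh(|T|\,|T'|)$;
\item[(b)] in time $\Oh(|T|\,|T'|\sqrt\Delta\log(Cn))$ if the weights are integral and at most $C$.
\end{enumerate}
\end{proposition}

The proof uses two known facts about a single matching instance.

\begin{lemma}[{\cite[proof of Theorem~1]{Kao01}}]\label{lem:prune}
Let $G$ be a weighted bipartite graph with at most $s$ vertices on its left side. At each left vertex keep $s$ heaviest edges, or all edges if there are fewer. Then the kept edges contain an MWM of $G$.
\end{lemma}

\begin{proof}
Suppose an MWM uses a discarded edge at a left vertex $a$. Its other edges cover at most $s-1$ right vertices. So one of the $s$ kept edges at $a$ can replace the discarded edge, with no loss of weight. Repeat until no discarded edge is used.
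\end{proof}

\begin{lemma}[\cite{RT,Kao01}]\label{lem:mwm}
Consider a bipartite graph without isolated vertices that has $m$ edges of positive weight and at most $s$ vertices on one side. An MWM can be computed in time $\Oh(ms+s^2\log s)$ and space $\Oh(m)$. If the weights are integers bounded by $K\ge2$, it can be computed in time $\Oh(m\sqrt s\log(sK))$.
\end{lemma}

The first bound is that of the Hungarian method as analyzed by Ramshaw and Tarjan~\cite{RT}. Their formulation covers the smaller side at minimum cost; to apply it, negate the weights and give each vertex of that side a private neighbor at cost zero. The second bound is~\cite[Theorem~1]{Kao01}.

\begin{proof}[Proof of Proposition~\ref{prop:dp}]
Sort the branches of each tree by their number of vertices, which takes linear time, and process the $\Oh(|T|\,|T'|)$ pairs in lexicographic order. Children are smaller than their parent, so the right-hand sides of~\eqref{eq:skip} and~\eqref{eq:match} refer only to earlier pairs.

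For each $g\in\{\Tab,w\}$, each branch $X$ of $T$ and each vertex $v$ of $T'$ we keep a sorted list. It holds the up to $\Delta+1$ largest values $g(X,Y')$, $Y'\in B(v)$, computed so far, each with its branch $Y'$. We keep the same lists with the roles of $T$ and $T'$ exchanged. A branch belongs to at most one set $B(\cdot)$, so each processed pair causes at most four insertions. As linked lists, these need time $\Oh(\Delta)$ per pair and space $\Oh(|T|\,|T'|)$ in total. Since at most one element of $B(r(Y))$ is not in $C(Y)$, the lists have the following property, and its symmetric counterpart.
\begin{quote}
Once $g(X,Y')$ is known for all $Y'\in C(Y)$, the $k\le\Delta$ largest of these values can be read from the first $k+1$ entries of one list.
\end{quote}

With $k=1$ we evaluate~\eqref{eq:skip} in constant time. Now let $(X,Y)\in R$ and $s=s(X,Y)$. By symmetry assume $s=\delta(r(X))$, so that $|C(X)|\le s$. For each $X'\in C(X)$ we read the $s$ largest values $w(X',Y')$, $Y'\in C(Y)$, and keep the positive ones. This builds a graph with at most $s^2$ edges in time $\Oh(s^2)$. By Lemma~\ref{lem:prune}, an MWM of this graph evaluates~\eqref{eq:match}. By Lemma~\ref{lem:mwm} we find one in time $\Oh(s^3)\subseteq\Oh(s^2\Delta)$ and space $\Oh(s^2)$. All matchings together take time $\Oh(\sigma(R)\Delta)$.

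We store the maximizing choices and the matchings in space $\Oh(|T|\,|T'|+\sigma(R))$ and recover an embedding by following them. This proves~(a).

For~(b), index each list by a balanced search tree, so that an insertion takes time $\Oh(\log(\Delta+1))\subseteq\Oh(\sqrt\Delta)$. A positive value of $w$ is a sum of at most $2n$ integers, each at most $C$. As $s\le\Delta<n$, a matching now takes time $\Oh(s^2\sqrt\Delta\log(Cn))$. Summing over $R$ gives the bound.
\end{proof}

\begin{theorem}\label{thm:rooted}
A LaWeCSE between rooted trees $T^x$ and $T'^y$ can be computed within the bounds~(a) and~(b) of Proposition~\ref{prop:dp}.
\end{theorem}

\begin{proof}
Let $R$ consist of the pairs $((T^x)_u,(T'^y)_v)$ for $u\in V(T)$ and $v\in V(T')$. Then $\sigma(R)\le\sum_{u,v}\delta(u)\delta(v)<4|T|\,|T'|$. The CSEs between $T^x$ and $T'^y$ with top pair $(u,v)$ are exactly the root-to-root $R$-embeddings between $(T^x)_u$ and $(T'^y)_v$. Hence the largest entry of $\Lr$ is the optimum. If it is $-\infty$, any single pair of vertices is an optimal embedding.
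\end{proof}

\section{Common Subtree Embeddings for Unrooted Trees}
Selecting all pairs of branches would solve the unrooted problem, but too slowly: for two stars with $k$ leaves each, it gives $\sigma(R)=\Theta(k^4)$. In Section~\ref{sec:root} we find a smaller set that suffices. In Section~\ref{sec:count} we show that it satisfies the hypothesis of Proposition~\ref{prop:dp}.

\subsection{Choosing the root of the embedding}\label{sec:root}
We first check that an embedding can be rooted anywhere.

\begin{lemma}\label{lem:reroot}
Let $\varphi$ be a CSE between $T^x$ and $T'^y$, and let $u$ be a mapped vertex. Then $\varphi$ is a root-to-root CSE of the same weight between $T^u$ and $T'^{\varphi(u)}$.
\end{lemma}

\begin{proof}
Let $S,\psi,\psi'$ define $\varphi$. For each $a\in V(S)$, the paths from $\psi(a)$ to the images of the neighbors of $a$ begin with pairwise different edges: one upward edge for the parent, if any, and different downward edges for the children. That these edges differ does not depend on any root.

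Now root $S$ at $\psi^{-1}(u)$ and $T$ at $u$. We verify i) and ii) at each vertex $a$ by induction on its depth. If $a$ is the root, there is no upward edge at $\psi(a)$. Otherwise, by i) at the parent of $a$, the upward edge is taken by the path to the image of that parent. In both cases the paths to the images of the children begin with different downward edges, which gives i) and ii). The same holds for $\psi'$. The weight does not depend on the roots.
\end{proof}

For a branch $X$ of $T$ with root $u$ we define
\[
\mu(X):=\begin{cases}
\min\bigl\{\delta(u),\ \max\{\delta(z)\mid z\in V(T)\setminus V(X)\}\bigr\}&\text{if $X$ is proper,}\\
\delta(u)&\text{otherwise,}
\end{cases}
\]
and likewise for the branches of $T'$. We select the pairs
\[
R^*:=\{(X,Y)\mid s(X,Y)\le\mu(X)\text{ and }s(X,Y)\le\mu(Y)\}.
\]
In a star with $k\ge2$ leaves, every proper branch rooted at the center has $\mu=1$. For two such stars, $R^*$ therefore contains just one of the $(k+1)^2$ pairs of branches rooted at the centers.

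\begin{lemma}\label{lem:root}
For $R=R^*$, the largest entry of $\Lr$ is the weight of a LaWeCSE$_\mathrm u$.
\end{lemma}

\begin{proof}
A CSE between branches $T^x_u$ and $T'^y_v$ is also one between $T^x$ and $T'^y$, so no entry exceeds the optimum.

Conversely, let $\varphi$ be a LaWeCSE$_\mathrm u$. Among its mapped pairs $(u,v)$, $v=\varphi(u)$, choose one maximizing $\min\{\delta(u),\delta(v)\}$. By Lemma~\ref{lem:reroot}, $\varphi$ is root-to-root between $T^u$ and $T'^v$, and $(T^u,T'^v)\in R^*$ by definition. For any other mapped vertex $a$ let $X=(T^u)_a$ and $Y=(T'^v)_{\varphi(a)}$. Then $u$ lies outside $X$ and $v$ lies outside $Y$. By our choice, both have degree at least $s(X,Y)$. So do the roots of $X$ and $Y$, and hence $(X,Y)\in R^*$. Thus $\varphi$ is an $R^*$-embedding and $\Lr(T^u,T'^v)\ge\W(\varphi)$.
\end{proof}

\subsection{Counting the selected pairs}\label{sec:count}
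We count separately for each degree threshold. A related threshold count, of the vertices with two heavy children, appears in~\cite[Section~3]{Kao01}.

\begin{lemma}\label{lem:count}
The sum of $\mu(X)$ over all branches $X$ of $T$ is less than $6|T|$. All values $\mu(X)$ can be computed in time $\Oh(|T|)$.
\end{lemma}

\begin{proof}
Root $T$ at a vertex of maximum degree and consider a branch $X=T^x_u$. If $x$ is $u$ or the parent of $u$, then $\mu(X)=\delta(u)$. If $x$ is a child of $u$, then $\mu(X)$ is the minimum of $\delta(u)$ and the largest degree in the subtree at $x$. One bottom-up pass yields all these values.

For $k\ge1$ let $H_k$ be the set of vertices of degree at least $k$. We claim that at most $3|H_k|$ branches $X=T^x_u$ have $\mu(X)\ge k$. Each of them has $u\in H_k$, so at most $2|H_k|$ have $x$ equal to $u$ or to its parent. For each of the others, the subtree at the child $x$ contains a vertex of $H_k$. Choose such a vertex $z$ closest to $x$. Then $u$ is the nearest proper ancestor of $z$ in $H_k$, and $x$ is the child of $u$ on the path to $z$. So $z$ determines the branch, which proves the claim. Therefore
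\[
\sum_X\mu(X)=\sum_{k\ge1}\bigl|\{X\mid\mu(X)\ge k\}\bigr|\le3\sum_{k\ge1}|H_k|=3\sum_{u\in V(T)}\delta(u)<6|T|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unrooted}
Given unrooted trees $T$ and $T'$ with vertex and/or edge labels, a weight function $\omega$ and a distance penalty $p$, we can compute a LaWeCSE$_\mathrm u$ in time $\Oh(|T|\,|T'|\Delta)$ and space $\Oh(|T|\,|T'|)$, where $\Delta=\min\{\Delta(T),\Delta(T')\}$. If the weights are integral and at most $C$, we can compute one in time $\Oh(|T|\,|T'|\sqrt\Delta\log(C\min\{|T|,|T'|\}))$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:count} to both trees. After linear preprocessing, membership in $R^*$ can be tested in constant time, and
\[
\sigma(R^*)\le\sum_{(X,Y)\in R^*}\mu(X)\,\mu(Y)\le\Bigl(\sum_X\mu(X)\Bigr)\Bigl(\sum_Y\mu(Y)\Bigr)<36\,|T|\,|T'|.
\]
Proposition~\ref{prop:dp} and Lemma~\ref{lem:root} now give the result. As before, if the optimum is $-\infty$, we return any single pair of vertices.
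\end{proof}

\section{Conclusions}
With a suitable root for the embedding, the matching instances of the unrooted problem have $\Oh(|T|\,|T'|)$ edges in total, the same bound as for the rooted problem. Each can therefore be solved on its own by a standard algorithm. Setting $p=\infty$ gives the same time bounds for the weighted maximum common subtree problem~\cite{DKM16}.

The saving comes from not computing the optimum for every pair of branches. Outside $R^*$ no matching is solved, and even inside $R^*$ a table entry may be smaller than the unrestricted optimum for its pair. Applications that need all of these optima are still served by cavity matchings~\cite{Kao00,Milo}.

\end{document}
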